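# ROTATION AND SHOALING OF SOLITARY WAVES OF ARBITRARY AMPLITUDE ON VARIABLE TOPOGRAPHY

Claude

*Autonomous unpublished manuscript*

Abstract

The adiabatic theory of solitary waves in a rotating ocean of variable depth is extended from weakly nonlinear models to the Euler equations, with arbitrary amplitude and stratification. The energy lost per unit distance is determined by the net displacement of fluid particles in the wave. For internal waves, this law is shown to be necessary and sufficient for the existence of an asymptotic solution to all orders. Bottom profiles supporting a constant amplitude are obtained in quadratures, and a profile preserving the shape of a surface wave is found. The law implies that the range of an internal wave is bounded independently of its initial energy. In the strongly nonlinear two-layer model, a sharp form of this bound is derived, together with a critical slope below which no wave reaches the point of polarity change.

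## 1. Introduction

A solitary wave in a rotating ocean continuously radiates inertia-gravity waves. Within the Ostrovsky equation [1], this causes the terminal decay of a Korteweg–de Vries (KdV) soliton over a finite distance [2]. The adiabatic law for a variable depth was obtained by Grimshaw et al. [3]. Stepanyants [4] used it to show that shoaling can suppress the decay, and found the bottom profiles over which a surface or interfacial soliton keeps its amplitude. The singularities of this law were analysed further in [5]. Cubic nonlinearity was included by Obregon et al. [6] for a flat bottom and by Helfrich and Ostrovsky [7] for a variable depth. The latter appears to be the most general adiabatic theory available.

All these results rest on weakly nonlinear, weakly dispersive equations. As noted in [4], the most interesting regimes lie beyond that approximation. A wave of constant amplitude eventually ceases to be small compared with the depth, and the internal waves that survive rotation on a wide shelf can be strongly nonlinear from the outset. For such waves, adiabatic shoaling has been calculated without rotation [8, 9], and the effect of rotation has been simulated numerically [9, 10]. To our knowledge, no expression for the rotational energy loss at arbitrary amplitude has been given.

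Here such an expression is derived from the Euler equations. Only the rotation and the bottom slope are assumed to be small. The calculation combines the energy balance method of [2, 3] with the conservation of absolute momentum, which is familiar from the theory of geostrophic adjustment [11]. It extends the results of [4] to finite amplitudes and changes some of them qualitatively. In particular, increasing the initial amplitude does not allow an internal wave to cross an arbitrarily wide shelf.

Section 2 contains the general law and the constant-amplitude profile. Surface waves are treated in Sec. 3. In Sec. 4 the range of internal waves is bounded, first for a smooth stratification and then for two layers. The scope of the results is discussed in Sec. 5, and the asymptotic solution is constructed in the Appendix.

## 2. Rotating Euler equations with a variable depth

Consider an ideal incompressible fluid on an $f$-plane, with all fields independent of the alongshore coordinate. The bottom is at $z=-h$, and the upper boundary is a free surface $z=\eta_s$ or a rigid lid ($\eta_s\equiv0$). Let $\bar\rho(z)$ and $\bar p(z)$ be the smooth undisturbed density and pressure, with $\bar p(0)=0$, and let $p$ be the pressure perturbation. Then

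$$\rho(D_tu-fv)=-p_x,\quad D_tv=-fu,\quad \rho D_tw=-p_z-g(\rho-\bar\rho),\quad D_t\rho=0,\quad u_x+w_z=0,\tag{1}$$

where $D_t=\partial_t+u\partial_x+w\partial_z$. The fluid is at rest before the wave arrives. If $\xi$ and $\eta$ are the horizontal and vertical displacements of a particle from its rest position, then exactly

$$\rho=\bar\rho(z-\eta),\qquad v=-f\xi.\tag{2}$$

Introduce the kinetic energy in the $(x,z)$-plane plus the available potential energy [12]:

$$e=\tfrac12\rho(u^2+w^2)+g\int_0^\eta[\bar\rho(z-\eta)-\bar\rho(z-z')]\,dz'.$$

The material derivative of the last term is $g(\rho-\bar\rho)w$. Hence Eqs. (1), (2) and the boundary conditions give

$$Q_t+J_x=0,\qquad Q=\int_{-h}^{\eta_s}\left(e+\tfrac12\rho f^2\xi^2\right)dz-\int_0^{\eta_s}\bar p\,dz,\qquad J=\int_{-h}^{\eta_s}u\left(e+\tfrac12\rho f^2\xi^2+p\right)dz.\tag{3}$$

For $f=0$ and constant $h$, consider a family of exponentially localized solitary waves depending on $\theta=x-ct$, with amplitude $a$, speed $c(a,h)$, and no stagnation points ($u<c$). Write a streamline as $z=\zeta+Z(\theta,\zeta)$, where $\zeta$ is its level at infinity. Volume conservation gives $(c-u)(1+Z_\zeta)=c$. The wave therefore leaves each particle shifted by the *drift*

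$$\xi_*(\zeta)=\int_{-\infty}^{\infty}\frac{u}{c-u}\,d\theta=\frac{d}{d\zeta}\int_{-\infty}^{\infty}Z(\theta,\zeta)\,d\theta.\tag{4}$$

We characterize the wave by two integrals, both calculated without rotation:

$$E(a,h)=\int_{-\infty}^{\infty}Q\,d\theta,\qquad \Phi(a,h)=\frac12\int_{-h}^0\bar\rho\,\xi_*^2\,d\zeta.\tag{5}$$

Now let $h=h(\varepsilon x)$ and $f^2=\varepsilon F$, where $\varepsilon\ll1$ in units based on the depth and the wave speed. We say that a family of solutions of Eqs. (1) contains an *adiabatic solitary wave* on $0\le t\le T/\varepsilon$ if there are functions $X(t)$ and $a(t)$ such that, uniformly in $t$:

(i) the pair $(a,h(\varepsilon X))$ stays in a compact part of the solitary wave family, and $\dot X=c+o(1)$;

(ii) in the window $|x-X|\le\ell=\ell_0|\ln\varepsilon|$, the fields $u,w,p,\xi,\eta,\eta_s$ differ by $o(\varepsilon^{1/2})$ from those of the solitary wave with these parameters.

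The fields are compared after stretching the two fluid columns onto each other. The constant $\ell_0$ is so large that the solitary wave tails are $o(\varepsilon^{1/2})$ at the ends of the window. Under a rigid lid $\int u\,dz=0$, and $p$ is needed only up to a function of $x$ and $t$. Nothing is assumed about the radiation outside the window.

From Eq. (3),

$$\frac{d}{dt}\int_{X-\ell}^{X+\ell}Q\,dx=\Big[\dot XQ-J\Big]_{X-\ell}^{X+\ell}.\tag{6}$$

The integral on the left equals $E+O(\varepsilon^{1/2}\ell)=E+o(1)$. At the ends of the window, $e$, $up$ and the surface term are at least quadratic in quantities of order $o(\varepsilon^{1/2})$, so they are $o(\varepsilon)$. So is $uf^2\xi^2$. The remaining term, $\frac12f^2\int\rho\xi^2dz$, is $o(\varepsilon)$ in front of the wave and $f^2\Phi+o(\varepsilon)$ behind it. Integration over a time $O(1/\varepsilon)$ shows that the change in $E$ is $-f^2\int\Phi\,dX+o(1)$. Thus, *as $\varepsilon\to0$, every adiabatic solitary wave obeys the law*

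$$\boxed{\ \frac{dE}{dx}=-f^2\Phi=-\frac{f^2}{2}\int_{-h}^0\bar\rho\,\xi_*^2\,d\zeta\ }\tag{7}$$

Physically, the displaced particles are left with the transverse velocity $-f\xi_*$, and the wave supplies their kinetic energy.

A converse is established in the Appendix for internal waves in the Boussinesq approximation. Along any solution of Eq. (7) in a nondegenerate family, there is an asymptotic solution of the Euler equations to all orders in $\varepsilon$, and it satisfies (i) and (ii). There Eq. (7) is obtained independently, as a solvability condition.

As a check, take an interfacial KdV soliton of half-width $\Delta=\sqrt{12\beta/|\alpha a|}$, where $\alpha$ and $\beta$ are the KdV coefficients. Per unit density, $E=\frac43g'a^2\Delta$ and $\Phi=2g'a^2\Delta^2/c^2$, where $g'$ is the reduced gravity. Equation (7) becomes

$$\frac{da}{dx}=-\frac{f^2\Delta}{c^2}\,a-\frac a3\frac{d}{dx}\ln\left|\frac\beta\alpha\right|,$$

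which is Eq. (8) of [4].

Setting $a=\text{const}$ in Eq. (7), we obtain *the constant-amplitude bottom profile for any amplitude and stratification*:

$$x-x_0=\frac1{f^2}\int_h^{h_0}\frac{E_h(a,h')}{\Phi(a,h')}\,dh'.\tag{8}$$

It continues as long as $E_h\ne0$. If also $E_a\ne0$, the solution of Eq. (7) is unique, so a wave launched over this profile with amplitude $a$ retains it. The bottom must rise where $E_h>0$ and descend where $E_h<0$.

## 3. Surface solitary waves in a basin of decreasing depth

For a homogeneous fluid, dimensional analysis gives $E=\rho gh^3\hat E(\mu)$ and $\Phi=\rho h^3\hat\Phi(\mu)$, where $\mu=a/h$. With $R=g/f^2$, Eq. (7) reads

$$\hat E'(\mu)\frac{d\mu}{dx}=-\frac{3\hat E}{h}\frac{dh}{dx}-\frac{\hat\Phi}{R}.\tag{9}$$

Published computations show that $\hat E$ increases up to $\mu_*\approx0.78$, where the wave becomes unstable [13, 14]. We consider $0<\mu<\mu_*$.

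For explicit formulae at moderate $\mu$ we use the second-order solution [15]:

$$\eta_s=a\,\mathrm{sech}^2k\theta\left(1-\tfrac34\mu\tanh^2k\theta\right),\qquad kh=\sqrt{3\mu/4}\left(1-\tfrac58\mu\right),\qquad c^2=gh(1+\mu).$$

It gives the volume and the potential energy

$$M=\frac{4h^2\mu^{1/2}}{\sqrt3}\left(1+\tfrac38\mu\right),\qquad V=\frac{4\rho gh^3\mu^{3/2}}{3\sqrt3}\left(1+\tfrac{13}{40}\mu\right).$$

The kinetic energy $K$ follows from the variational identity $d(K-V)/dc=2K/c$, which yields $K-V\approx\frac25\mu V$. By Eq. (4), the depth-averaged drift is $M/h$. Its relative variation with depth is $O(\mu)$ and affects $\Phi$ only at relative order $\mu^2$. Hence

$$\hat E=\frac{8\mu^{3/2}}{3\sqrt3}\left[1+\tfrac{21}{40}\mu+O(\mu^2)\right],\qquad \hat\Phi=\frac{8\mu}{3}\left[1+\tfrac34\mu+O(\mu^2)\right].\tag{10}$$

### 3.1. Solitary wave over a bottom of constant slope

Let $h=h_0(1-x/L)$ and $y=(L-x)/R$. Equation (9) takes the parameter-free form $\hat E'\,d\mu/dy=\hat\Phi-3\hat E/y$. In terms of $r=\sqrt{3\mu}$, it is

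$$\left(1+\frac{r^2}{24}+\dots\right)y\frac{dr}{dy}=y-r\left(1-\frac{3r^2}{40}+\dots\right).\tag{11}$$

With $-\ln y$ as the independent variable, the origin of the $(y,r)$-plane is a saddle. On the line $y=0$, the variable $r$ strictly increases for $0<\mu<\mu_*$. A trajectory that stays in this interval up to the shoreline must therefore be the separatrix entering the saddle. Substituting a power series gives this separatrix as $y=2r(1-r^2/120+\dots)$, or

$$L_{cr}=2R\sqrt{3\mu_0}\left[1-\frac{\mu_0}{40}+O(\mu_0^2)\right].\tag{12}$$

For $L>L_{cr}$ the wave vanishes offshore. For $L<L_{cr}$ it reaches the instability threshold $\mu_*$ before the shoreline. The leading term of Eq. (12) agrees with Eq. (17) of [4].

### 3.2. Special bottom profiles

The constant-amplitude profile (8) becomes

$$\frac xR=\int_{\mu_0}^{a/h}\frac{3\hat E-\mu\hat E'}{\mu\hat\Phi}\,d\mu=\left[\sqrt{3\mu}\left(1-\tfrac{23}{120}\mu+O(\mu^2)\right)\right]_{\mu_0}^{a/h}.\tag{13}$$

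The leading term gives $h=h_0(1+x/R\sqrt{3\mu_0})^{-2}$, which is the profile found in [4]. That profile is formally infinite, whereas the integral in Eq. (13) is bounded for $a/h\le\mu_*$. A constant amplitude can thus be maintained only over a finite distance.

There is, however, a profile on which the balance lasts indefinitely. Equation (9) has the solution $\mu=\text{const}$ if

$$h=h_0e^{-x/L},\qquad L=\frac{3R\hat E(\mu)}{\hat\Phi(\mu)}=R\sqrt{3\mu}\left[1-\tfrac9{40}\mu+O(\mu^2)\right].\tag{14}$$

*Over this exponential bottom, a wave of any relative amplitude $\mu<\mu_*$ shrinks without changing its shape.* The local small parameters, $h/L$ and $f^2h/g$, decrease along the path. For small $\mu$ this regime is a threshold between decay and steepening, because $\hat E/\hat\Phi$ increases with $\mu$.

Since $R\sim10^6$ km on the Earth, the surface wave results are mainly illustrative, as in [4]. The corresponding scale for internal waves is a few thousand kilometres.

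## 4. Internal solitary waves in a rotating ocean of variable depth

We now use the Boussinesq approximation with a rigid lid, and divide $E$ and $\Phi$ by the reference density.

### 4.1. Maximum range for a smooth stratification

In a solitary wave $u=c\eta_z$ and $w=-c\eta_\theta$, where $\eta$ satisfies the Dubreil-Jacotin–Long equation (see, e.g., [16]):

$$c^2\nabla^2\eta+N^2(z-\eta)\,\eta=0,\qquad \eta=0\ \text{ at }z=0,\,-h.\tag{15}$$

Here $N$ is the buoyancy frequency. We consider smooth, exponentially decaying waves of one polarity with $\eta_z<1$ and $c>c_L$, where $c_L(h)$ is the largest linear long-wave speed. Suppose that along the path

$$h\le h_m,\qquad N\le N_m,\qquad |dN^2/dz|\le S,\qquad c_L(h)\ge\bar Nh/\pi,$$

with $\bar N>0$. If $N$ does not vanish, Rayleigh's principle allows the choice $\bar N=\min N$. No lower bound on the depth is required.

Let $\|\cdot\|$ be the $L^2$-norm over the strip, and let $I_n=\iint|\eta|^n\,d\theta\,dz$. The kinetic and potential energies are

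$$K=\frac{c^2}2\|\nabla\eta\|^2,\qquad V=\iint U\,d\theta\,dz,\qquad U=\int_0^\eta N^2(z-z')\,z'\,dz'.$$

Multiplying Eq. (15) by $\eta_\theta$ and integrating over $z$ gives $\int[\frac12c^2(\eta_\theta^2-\eta_z^2)+U]\,dz=0$ at each $\theta$. Multiplying it by $\eta$ gives $2K=\iint N^2(z-\eta)\eta^2$. Consequently,

$$E=c^2\|\eta_z\|^2\le2K\le N_m^2I_2,\tag{16}$$

$$c^2\|\eta_\theta\|^2=K-V=\iint\!\int_0^\eta[N^2(z-\eta)-N^2(z-z')]\,z'\,dz'\le\frac S6I_3.\tag{17}$$

Next we use Gagliardo's product argument. At every point,

$$|\eta|^{3/2}\le\tfrac34\int|\eta|^{1/2}|\eta_\theta|\,d\theta,\qquad |\eta|^{3/2}\le\tfrac34\int|\eta|^{1/2}|\eta_z|\,dz.$$

Multiplying these inequalities, integrating, and applying the Cauchy–Schwarz inequality, we find $I_3\le\frac9{16}I_1\|\eta_\theta\|\|\eta_z\|$. With Eqs. (16) and (17), this gives $I_3\le27SI_1^2E/(512c^4)$.

We also have $I_2^2\le I_1I_3$. Moreover $I_2\le hI_1$, because both $z$ and $z-\eta$ lie in $[-h,0]$. Equation (16) now yields

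$$E\le\frac{27SN_m^4}{512c^4}I_1^3,\qquad E\le N_m^2hI_1.\tag{18}$$

It remains to relate $I_1$ to the drift. At each $\theta$,

$$\int\eta\,dz=\int Z(1+Z_\zeta)\,d\zeta=\int Z\,d\zeta,$$

since $Z$ vanishes on both boundaries. As the wave has one polarity, Eq. (4) and integration by parts give

$$I_1=\left|\int_{-h}^0\left(\zeta+\frac h2\right)\xi_*\,d\zeta\right|\le\left(\frac{h^3\Phi}{6}\right)^{1/2}.$$

Substituting this and $c\ge\bar Nh/\pi$ into Eq. (18), we obtain

$$\Phi\ge6\max\left\{\left(\frac E{C_1}\right)^{2/3},\left(\frac E{C_2}\right)^{2}\right\},\qquad C_1=\frac{27\pi^4SN_m^4h_m^{1/2}}{512\bar N^4},\qquad C_2=N_m^2h_m^{5/2}.\tag{19}$$

By Eq. (7), the distance travelled is $X=f^{-2}\int|dE|/\Phi$. The first bound in Eq. (19) makes this integral converge at $E=0$, and the second makes it converge at $E=\infty$. Splitting it at $E=C_2^{3/2}C_1^{-1/2}$, we find

$$X\le\frac{2\sqrt{C_1C_2}}{3f^2}=\pi^2\sqrt{\frac3{128}}\;\frac{N_m^3S^{1/2}h_m^{3/2}}{\bar N^2f^2}.\tag{20}$$

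Thus, *whatever its initial amplitude and whatever the bottom profile, an adiabatic internal solitary wave of this class cannot travel farther than the distance* (20). Within that distance it vanishes, reaches the shore, or leaves the class, for example by overturning. The Ostrovsky equation has no such bound, since its extinction distance grows as $a^{1/2}$.

The bound (20) is crude for a thin pycnocline. We therefore treat that case separately.

### 4.2. Two-layer fluid over a flat bottom and a constant slope

Let $h_1$ and $h_2$ be the thicknesses of the upper and lower layers. We evaluate $E$ and $\Phi$ in the Miyata–Choi–Camassa approximation [17, 18], which assumes long waves but not small amplitudes. Put

$$h=h_1+h_2,\qquad \Pi=h_1h_2,\qquad \delta=|h_1-h_2|,\qquad P(\eta)=\Pi+\delta\eta-\eta^2,$$

where $\eta\ge0$ is now the displacement of the interface toward the thicker layer. Solitary waves exist for $0<a<\delta/2$ and satisfy

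$$c^2=\frac{g'P(a)}h,\qquad \eta_\theta^2=\frac{3\eta^2(a-\eta)(\delta-a-\eta)}{P(a)(\Pi+\delta\eta)}.$$

The drifts in the two layers have magnitudes $M/h_1$ and $M/h_2$, where $M=\int\eta\,d\theta$. As in Eq. (16), $E$ is twice the horizontal kinetic energy, so $E=c^2h\int\eta^2P^{-1}d\theta$. Therefore

$$\Phi=\frac{hM^2}{2\Pi},\qquad M=\int_0^aW\,d\tau,\qquad E=g'\int_0^a\frac{P(a)}{P(\eta)}\,\eta W\,d\tau,\tag{21}$$

where

$$W=\sqrt{P(a)(\Pi+\delta\eta)},\qquad d\tau=\frac{2\,d\eta}{\sqrt{3(a-\eta)(\delta-a-\eta)}}.$$

Rescaling $\eta$ by $a$ in the last integral shows that $E$ increases with $a$. Note also that $\Pi\le P(\eta)\le W\le\Pi+\delta^2/2$.

Define $\sigma$, $s$ and $\varphi$ by

$$a=\frac\delta2(1-\mathrm{sech}\,\sigma),\qquad M=\frac{2\Pi s}{\sqrt3},\qquad \varphi(s)=s-\tanh s.$$

Elementary integration gives $\int d\tau=2\sigma/\sqrt3$ and $\int\eta\,d\tau=\delta\varphi(\sigma)/\sqrt3$. Hence

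$$\sigma\le s\le\left(1+\frac{\delta^2}{2\Pi}\right)\sigma,\qquad \Phi=\tfrac23h\Pi s^2,\qquad E\ge\frac{g'\Pi\delta}{\sqrt3}\varphi(\sigma).\tag{22}$$

For an upper bound on $E$, use the identity $aP(\eta)-\eta P(a)=(a-\eta)(\Pi+a\eta)$. It gives

$$aM-\frac E{g'}=\int_0^a(a-\eta)(\Pi+a\eta)\frac{W}{P(\eta)}\,d\tau\ge\Pi\int_0^a(a-\eta)\,d\tau=\frac{\Pi}{\sqrt3}\left[2a\sigma-\delta\varphi(\sigma)\right].$$

On the interval $[\sigma,s]$ we have $\varphi'\ge\tanh^2\sigma\ge2a/\delta$. Therefore

$$E\le\frac{g'\Pi}{\sqrt3}\left[2a(s-\sigma)+\delta\varphi(\sigma)\right]\le\frac{g'\Pi\delta}{\sqrt3}\varphi(s).\tag{23}$$

**Flat bottom.** Write $E=g'\Pi\delta\varphi(\tilde s)/\sqrt3$. Equations (22) and (23) give $\tilde s\le s\le(1+\delta^2/2\Pi)\tilde s$. The extinction distance of any wave thus satisfies

$$X<\frac{\sqrt3}{2}\frac{g'\delta}{f^2h}\int_0^\infty\frac{\tanh^2\tilde s}{\tilde s^2}\,d\tilde s=\frac{7\sqrt3\,\zeta(3)}{\pi^2}\,\frac{g'}{f^2}\,\frac{|h_1-h_2|}{h_1+h_2},\tag{24}$$

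where $\zeta(3)$ is the value of Riemann's function, and the numerical factor is about $1.48$.

The supremum of $X$ over all amplitudes is at least $(1+\delta^2/2\Pi)^{-2}$ times the right-hand side. The constant is therefore sharp as $\delta/h\to0$. In that limit the integral is the one obtained for Gardner solitons in [6], whereas the inequality (24) holds for every ratio of layer depths.

For the parameters of [4] ($h_1=50$ m, $h_2=450$ m, $g'=2.9\cdot10^{-2}$ m/s², $f=10^{-4}$ s⁻¹), the bound is about 3400 km.

**Constant slope.** Let $h_2=h_1+\kappa y$, where $y>0$ is now the distance to the point of polarity change. Then $\delta=\kappa y$ and $h\ge2h_1$. Let $\nu\approx0.265$ be the maximum of $\varphi(s)/s^2$, attained at $s=s_m$. Equations (7), (22) and (23) give

$$\frac{dE}{dy}=f^2\Phi\ge\frac{\kappa_c}{\kappa}\frac Ey,\qquad \kappa_c=\frac{4f^2h_1}{\sqrt3\,\nu g'}\approx8.7\,\frac{f^2h_1}{g'}.\tag{25}$$

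If $\kappa<\kappa_c$, it follows that $E=o(y)$ as $y\to0$.

On the other hand, $\varphi(s)\le s^3/3$ implies $\Phi\ge C(E/y)^{2/3}$ with some $C>0$. Hence $d(E^{1/3})/dy\ge\frac13Cf^2y^{-2/3}$. A wave surviving for all $y>0$ would then have $E\ge(Cf^2)^3y$, which is a contradiction.

For $\kappa>\kappa_c$, consider the line $E_b(y)=g'h_1^2\kappa\varphi(s_m)y/\sqrt3$. By Eqs. (22) and (23), a wave with $E=E_b$ has $s\to s_m$ as $y\to0$, so that

$$f^2\Phi\to\tfrac43f^2h_1^3s_m^2=\frac{\kappa_c}{\kappa}\frac{dE_b}{dy}<\frac{dE_b}{dy}.$$

A wave that starts above this line at sufficiently small $y$ cannot cross it, and survives up to $y=0$.

Thus, according to Eq. (7), *on slopes $\kappa<\kappa_c$ every solitary wave vanishes before the point of polarity change, whereas on slopes $\kappa>\kappa_c$ some waves reach it.* In the KdV theory [4], a sufficiently large soliton reaches this point on any slope. For the parameters above, $\kappa_c\approx1.5\cdot10^{-4}$.

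### 4.3. Interfacial wave of constant amplitude

Equations (8) and (21) give the constant-amplitude profile in quadratures. Let $h_2>h_1$ and fix $a$. By Eq. (22), $E\to\infty$ both as $h_2\to\infty$ and as $h_2\to h_1+2a$. Hence $E_h$ changes sign in between, and a profile starting in deep water ends at the first zero of $E_h$.

Expanding Eq. (21) for small $a$, we find

$$E=\frac{8g'\Pi a^{3/2}}{3\sqrt{3\delta}}\left[1+a\left(\frac{11\delta}{10\Pi}+\frac9{10\delta}\right)+O(a^2)\right].$$

Within this model, the profile therefore ends at

$$h_2=2h_1+\tfrac52a+O(a^2).\tag{26}$$

For $h_1=50$ m and $a=10$ m, the correction moves the end point from 100 m to about 125 m.

Beyond this point $E_h<0$. Shoaling and rotation then both reduce the amplitude, and compensation requires a descending bottom. In particular, the branch given by Eq. (31) of [4] for $h_1<h_2<2h_1$ should be traversed in the direction of increasing depth.

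## 5. Discussion and conclusion

The effect of weak rotation on a solitary wave of any amplitude is determined by the mean-square drift in the corresponding nonrotating wave. Equation (7) can thus be applied to any computed family of solitary waves, without solving an evolution equation. It contains the law of [3, 4] as its small-amplitude limit and gives the constant-amplitude profile (8) in general form.

The drift also explains the new conclusions. The energy of a broad wave is proportional to its width, while its loss is proportional to the square of the width. Additional initial energy is therefore spent quickly, which leads to the range bounds (20), (24) and the critical slope (25).

The status of these results is as follows. Equation (7) holds for every family of exact solutions satisfying conditions (i) and (ii), and the asymptotic solutions of the Appendix satisfy these conditions. We have not proved that exact solutions remain close to the asymptotic ones. That is a question of stability, and it can have a negative answer for strongly sheared waves. The all-orders construction covers Boussinesq internal waves; for surface waves only the energy balance is given. Sections 4.2 and 4.3 involve the additional long-wave approximation.

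At a fixed $f$, the adiabatic description deteriorates for very small or very broad waves and near the point of polarity change. Such departures were observed for table-top solitons in [6]. The theory also concerns the primary wave only, and does not describe the secondary waves that may later form from its radiation [10]. A comparison of Eq. (7) with direct simulations of the Euler equations would show how weak the rotation must be in practice.

## Appendix

Here the asymptotic solution is constructed for internal waves, with smooth $N^2$ and $h$. Let $\eta_0(\theta,z;c,h)$ be a smooth family of solutions of Eq. (15), on a compact set of parameters. We assume that $c>c_L$, that $\eta_{0z}<1$, and that all derivatives decay exponentially. We also assume nondegeneracy: $E_c\ne0$, and $\eta_{0\theta}$ spans the $L^2$-kernel of the Dirichlet operator

$$\mathcal L=\nabla^2+c^{-2}\left[N^2(\zeta_0)-(N^2)'(\zeta_0)\,\eta_0\right],\qquad \zeta_0=z-\eta_0.$$

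With $u=\psi_z$, $w=-\psi_x$ and $\omega=\nabla^2\psi$, the Boussinesq equations are

$$D_t\eta=w,\qquad D_t\xi=u,\qquad D_t\omega=N^2(z-\eta)\,\eta_x-\varepsilon F\xi_z,\tag{A1}$$

with $\psi=0$ on both boundaries. We seek the fields as power series in $\varepsilon$, with coefficients depending on $\theta=x-X(t)$, $z$, $c$ and $Y=\varepsilon X$, where

$$\dot X=c,\qquad \dot c=\varepsilon G_1(c,Y)+\varepsilon^2G_2(c,Y)+\dots$$

Then $\partial_t=-c\partial_\theta+\varepsilon\mathcal T$, with $\mathcal T=c\partial_Y+(G_1+\varepsilon G_2+\dots)\partial_c$. Introduce

$$\zeta=z-\eta,\qquad \chi=\psi-c\eta,\qquad q=\omega+N^2(\zeta)\eta/c,\qquad \{A,B\}=A_\theta B_z-A_zB_\theta.$$

Since $D_tA=\varepsilon\mathcal TA+\{A,\chi-c\zeta\}$, Eqs. (A1) are equivalent to

$$\begin{aligned}\{\chi,\zeta\}&=-\varepsilon\mathcal T\eta,\\ c\{q,\zeta\}&=\varepsilon\mathcal T\omega+\{\omega,\chi\}+\varepsilon F\xi_z,\\ c\nabla^2\eta+N^2(\zeta)\eta/c&=q-\nabla^2\chi,\\ c\{\xi,\zeta\}&=\varepsilon\mathcal T\xi+\{\xi,\chi\}-\psi_z.\end{aligned}\tag{A2}$$

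The bottom condition at $z=-h(Y+\varepsilon\theta)$ is transferred to $z=-h(Y)$ by Taylor expansion. At order zero, $\chi_0=q_0=0$, $\psi_0=c\eta_0$ and $\{\xi_0,\zeta_0\}=-\eta_{0z}$.

**Function class.** Following the idea of Pego and Weinstein [19], we use one-sided exponential weights. Because $c>c_L$, the operator $\mathcal L_\infty=\nabla^2+N^2(z)/c^2$ is invertible in spaces with weight $e^{b\theta}$ for all sufficiently small $|b|$, say $|b|\le\lambda$. We take $\lambda$ below the decay rate of $\eta_0$.

Let $\mathcal W$ consist of the smooth functions whose derivatives, including those in $c$ and $Y$, are all $O(e^{-b\theta})$ on the whole strip for every $0<b<\lambda$. Such functions decay ahead of the wave and may grow slowly behind it. The class is closed under products, differentiation and multiplication by $\theta$.

The operator $\{\,\cdot\,,\zeta_0\}$ equals $\zeta_{0z}$ times the $\theta$-derivative along a streamline. It is uniquely inverted in $\mathcal W$ by integration from $+\infty$.

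The operator $\mathcal L$ differs from $\mathcal L_\infty$ by an exponentially localized coefficient. It is therefore Fredholm of index zero in each weighted space. A solution of $\mathcal L\phi=0$ in such a space, or in a sum of two of them, satisfies $\phi=-\mathcal L_\infty^{-1}(\mathcal L-\mathcal L_\infty)\phi$ and so belongs to $L^2$. Hence both the kernel and the cokernel are spanned by $\eta_{0\theta}$.

A Dirichlet problem for $\mathcal L$ with data in $\mathcal W$ is thus solvable exactly when Green's identity with $\eta_{0\theta}$ holds. The solution orthogonal to $\eta_{0\theta}$ is unique and independent of $b$. It lies in $\mathcal W$ by elliptic regularity and the smooth dependence of $\mathcal L$ on the parameters.

At order $n$, the first two equations (A2) determine $\chi_n$ and $q_n$. The third is a Dirichlet problem for $\eta_n$, and the fourth then determines $\xi_n$. There is one solvability condition at each order.

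**First order.** Write $\mathcal T_0=c\partial_Y+G_1\partial_c$. Then

$$\{\chi_1,\zeta_0\}=-\mathcal T_0\eta_0,\qquad c\{q_1,\zeta_0\}=\mathcal T_0\omega_0+\{\omega_0,\chi_1\}+F\xi_{0z},\qquad c\mathcal L\eta_1=q_1-\nabla^2\chi_1.$$

The function $\psi_1=c\eta_1+\chi_1$ vanishes on the lid and equals $h'\theta u_b$ on the bottom, where $u_b=\psi_{0z}|_{z=-h}$. With $B=\frac12\int u_b^2\,d\theta$, the solvability condition is

$$\iint\left(q_1\eta_{0\theta}-\chi_1\nabla^2\eta_{0\theta}\right)=\int\psi_1\eta_{0\theta z}\big|_{z=-h}\,d\theta=-\frac{h'B}c.\tag{A3}$$

Use $\eta_{0\theta}=\{\eta_0,\zeta_0\}$ and integrate by parts. No boundary terms arise, because $\eta_0=0$ and $\zeta_0$ is constant on each wall. The left-hand side becomes $-c^{-1}$ times the sum of the following three integrals:

$$\iint\eta_0\,\mathcal T_0\omega_0=-\frac1c\iint\nabla\psi_0\cdot\nabla\mathcal T_0\psi_0=-\frac{\mathcal T_0K}{c}+h'B,$$

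$$\iint\left(\eta_0\{\omega_0,\chi_1\}+\chi_1\omega_{0\theta}\right)=\iint\chi_1\{\omega_0,\zeta_0\}=\iint\omega_0\,\mathcal T_0\eta_0=-\frac{\mathcal T_0V}{c},$$

$$F\iint\eta_0\xi_{0z}=F\iint\xi_0\{\xi_0,\zeta_0\}=-F\Phi.$$

The term $h'B$ in the first line comes from the dependence of the domain on $Y$. In the second line we used $\omega_0=-N^2(\zeta_0)\eta_0/c$. The terms with $B$ cancel in Eq. (A3), which leaves

$$\mathcal T_0E=-cF\Phi.$$

This is Eq. (7).

**Higher orders.** At order $n$, the unknown $G_n$ enters exactly as $G_1$ does at first order. Its coefficient in the solvability condition is therefore $E_c/c^2\ne0$, and the construction continues uniquely to all orders.

In the window $|\theta|\le\ell_0|\ln\varepsilon|$, each coefficient is bounded by an arbitrarily small power of $1/\varepsilon$. Consider the series truncated at order $n\ge1$, extended smoothly to the actual bottom where necessary. It satisfies Eqs. (A1) and the boundary conditions with an error $O(\varepsilon^{n+1/2})$, and differs from the solitary wave by $O(\varepsilon^{3/4})$. The pressure, recovered by integrating the horizontal momentum equation from $+\infty$, obeys the same estimate. Conditions (i) and (ii) of Sec. 2 are therefore fulfilled.

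## References

1. L. A. Ostrovsky, Nonlinear internal waves in a rotating ocean, *Oceanology* 18:119–125 (1978).
2. R. H. J. Grimshaw, J.-M. He, and L. A. Ostrovsky, Terminal damping of a solitary wave due to radiation in rotational systems, *Stud. Appl. Math.* 101:197–210 (1998).
3. R. Grimshaw, C. Guo, K. Helfrich, and V. Vlasenko, Combined effect of rotation and topography on shoaling oceanic internal solitary waves, *J. Phys. Oceanogr.* 44:1116–1132 (2014).
4. Y. A. Stepanyants, The effects of interplay between the rotation and shoaling for a solitary wave on variable topography, arXiv:1809.09965 (2018).
5. L. A. Ostrovsky and K. R. Helfrich, Some new aspects of the joint effect of rotation and topography on internal solitary waves, *J. Phys. Oceanogr.* 49:1639–1649 (2019).
6. M. Obregon, N. Raj, and Y. Stepanyants, Adiabatic decay of internal solitons due to Earth's rotation within the framework of the Gardner–Ostrovsky equation, *Chaos* 28:033106 (2018).
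7. K. R. Helfrich and L. Ostrovsky, Effects of rotation and topography on internal solitary waves governed by the rotating Gardner equation, *Nonlin. Processes Geophys.* 29:207–218 (2022).
8. V. Vlasenko, L. Ostrovsky, and K. Hutter, Adiabatic behavior of strongly nonlinear internal solitary waves in slope-shelf areas, *J. Geophys. Res.* 110:C04006 (2005).
9. K. G. Lamb and A. Warn-Varnas, Two-dimensional numerical simulations of shoaling internal solitary waves at the ASIAEX site in the South China Sea, *Nonlin. Processes Geophys.* 22:289–312 (2015).
10. K. R. Helfrich, Decay and return of internal solitary waves with rotation, *Phys. Fluids* 19:026601 (2007).
11. V. Zeitlin, S. B. Medvedev, and R. Plougonven, Frontal geostrophic adjustment, slow manifold and nonlinear wave phenomena in one-dimensional rotating shallow water. Part 1. Theory, *J. Fluid Mech.* 481:269–290 (2003).
12. D. Holliday and M. E. McIntyre, On potential energy density in an incompressible, stratified fluid, *J. Fluid Mech.* 107:221–225 (1981).
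13. M. S. Longuet-Higgins and J. D. Fenton, On the mass, momentum, energy and circulation of a solitary wave. II, *Proc. Roy. Soc. A* 340:471–493 (1974).
14. M. Tanaka, The stability of solitary waves, *Phys. Fluids* 29:650–655 (1986).
15. E. V. Laitone, The second approximation to cnoidal and solitary waves, *J. Fluid Mech.* 9:430–444 (1960).
16. B. Turkington, A. Eydeland, and S. Wang, A computational method for solitary internal waves in a continuously stratified fluid, *Stud. Appl. Math.* 85:93–127 (1991).
17. M. Miyata, Long internal waves of large amplitude. In *Nonlinear Water Waves*, eds K. Horikawa and H. Maruo. Springer-Verlag, Berlin (1988) 399–406.
18. W. Choi and R. Camassa, Fully nonlinear internal waves in a two-fluid system, *J. Fluid Mech.* 396:1–36 (1999).
19. R. L. Pego and M. I. Weinstein, Asymptotic stability of solitary waves, *Commun. Math. Phys.* 164:305–349 (1994).
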